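\documentclass[twocolumn,prl]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Vortex Lattices of Self-Propelled Particles with Ornstein-Uhlenbeck Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how vortex lattices appear among aligning particles whose angular velocity is an Ornstein-Uhlenbeck process. We work with the full mean-field kinetic equation at long memory time $\tau$, without a moment closure. The isotropic state first becomes unstable to a stationary pattern, at a coupling proportional to $1/\tau$ whose prefactor we obtain exactly. For nematic alignment, a hexagonal vortex lattice bifurcates backwards and the onset is discontinuous. For polar alignment, we prove that a checkerboard of counter-rotating vortices bifurcates continuously and is nonlinearly stable in large periodic boxes. Squares are preferred to stripes because the cubic coupling between perpendicular waves vanishes at long memory.
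\end{abstract}

\maketitle

Active particles that turn smoothly remember their curvature. For fish, microtubules on motor carpets and gliding cyanobacteria, this memory is modeled by an Ornstein-Uhlenbeck (OU) process for the angular velocity \cite{FISH,SUMINO,CYANO}. When such particles align, they can form lattices of vortices much larger than their interaction range \cite{SUMINO}.

Nagai {\it et al.} \cite{NAGAI} simulated a Vicsek-style model with OU memory. They found a hexagonal lattice for nematic alignment and a checkerboard for polar alignment. Their theory concerns a simpler model, in which the angular velocity switches between two values. They averaged its kinetic equation over circular orbits and obtained a threshold. The lattice type was inferred by analogy with Swift-Hohenberg equations and checked numerically.

Other continuum theories of vortices treat fixed chiralities \cite{CHIRAL,WANG} or competing interactions \cite{GROSSMANN}, mostly through truncated equations and simulations. Kinetic results on OU turning concern free particles or hydrodynamic limits \cite{PTW}. To our knowledge, neither the threshold nor the lattice has been derived for the OU model itself.

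In this Letter, we derive both. We use the orbit centers introduced in \cite{NAGAI}, and prove that averaging over orbits gives the correct threshold and bifurcation coefficients as $\tau\to\infty$. We then determine the signs of the coefficients. The resulting statements hold for the unaveraged equation at large finite $\tau$.

We first specify the model. Particles move at unit speed along ${\bf e}_\theta$, with
\begin{equation}
\dot\theta_i=\omega_i+\alpha\sum_l W({\bf x}_l-{\bf x}_i)\sin m(\theta_l-\theta_i),
\end{equation}
where $m=1$ is polar and $m=2$ is nematic. The $\omega_i$ are independent OU processes with correlation time $\tau$ and unit variance, so the unit of length is the typical turning radius. The kernel $W\ge0$ is smooth and radial, has unit integral, and vanishes beyond a distance $r_0$. In these units the simulations of \cite{NAGAI} have $r_0=0.03$ or $0.06$. As in the calculation of \cite{NAGAI}, we do not divide the torque by the number of neighbors.

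Write the one-particle density as $\rho_0p(\omega)(1+h)/2\pi$, with $p$ the standard Gaussian, and measure time in units of $\tau$. The mean-field equation is
\begin{align}
&\partial_th+\tau Th+Bh=-\partial_\theta\{(1+h)V[h]\},\label{kin}\\
&V[h]=\frac am\,W*\langle\sin m(\theta'-\theta)\,h({\bf x},\theta',\omega)\rangle_{\theta',\omega}.\nonumber
\end{align}
Here $T={\bf e}_\theta\cdot\nabla+\omega\partial_\theta$, $B=-\partial_\omega^2+\omega\partial_\omega$, and $a=m\alpha\rho_0\tau$. Brackets denote averages over uniform angle and Gaussian $\omega$, and also the corresponding inner product. All our results concern Eq.~\eqref{kin}.

{\it Orbit centers.} At large $\tau$, slow modes must satisfy $Th\simeq0$. The functions annihilated by $T$ have the form $F({\bf r},\omega)$, where ${\bf r}={\bf x}+{\bf e}_{\theta+\pi/2}/\omega$ is the center of the orbit. We project Eq.~\eqref{kin} on these functions.

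For ${\bf k}$ along $x$ we have $e^{i{\bf k}\cdot{\bf r}}=e^{ikx}e^{-ik\sin\theta/\omega}$. Differentiating this phase in $\omega$ and averaging its square over $\theta$ turns $B$ into
\begin{equation}
H_k=B+\frac{k^2}{2\omega^4}.
\end{equation}
For $k>0$, functions of finite energy vanish at $\omega=0$. On such functions $B\ge1$, the lowest odd Hermite eigenvalue.

Let $j_k(\omega)=J_m(k/\omega)$. By the Jacobi-Anger expansion, a mode $\hat F(\omega)e^{i{\bf k}\cdot{\bf r}}$ exerts the torque
\begin{equation*}
V=\frac{a\hat W(k)\langle j_k\hat F\rangle}{2im}\left[e^{-im\theta}-(-1)^me^{im\theta}\right]e^{ikx}.
\end{equation*}
Centers drift with velocity $-V{\bf e}_\theta/\omega$, which we average over $\theta$ at fixed ${\bf r}$. The transverse component cancels. The longitudinal one follows from $J_{m-1}(z)+J_{m+1}(z)=2mJ_m(z)/z$. We obtain
\begin{align}
\partial_tF&=-BF+\frac{\nabla^2F}{2\omega^4}-\nabla\cdot[(1+F)\nabla\Phi],\label{avg}\\
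\hat\Phi_{\bf k}(\omega)&=a\hat W(k)\,k^{-2}j_k(\omega)\,\langle j_k\hat F_{\bf k}\rangle.\nonumber
\end{align}
Appendices A and B prove that the linear, quadratic and cubic coefficients of Eq.~\eqref{kin} used below converge to those of Eq.~\eqref{avg}.

{\it Threshold.} The linearization of Eq.~\eqref{avg} is self-adjoint, and its interaction has rank one. Its growth rates $\sigma\ge0$ solve
\begin{equation}
1=a\hat W(k)\langle j_k,(\sigma+H_k)^{-1}j_k\rangle.\label{disp}
\end{equation}
Define $\Lambda(k)=\langle j_k,H_k^{-1}j_k\rangle$. Since $\Lambda\le\langle j_k^2\rangle$, the product $\hat W\Lambda$ tends to zero as $k\to0$ and as $k\to\infty$.

{\bf Theorem 1.} {\it Let $a_\tau$ be the smallest coupling at which the linearization of Eq.~\eqref{kin} about $h=0$ has a nondecaying mode, other than a uniform change of density. Then}
\begin{equation}
\lim_{\tau\to\infty}a_\tau=a_c=\Big[\max_{k>0}\hat W(k)\Lambda(k)\Big]^{-1}.
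\end{equation}
{\it For large $\tau$ the marginal modes are stationary, and their wavenumbers approach maximizers of $\hat W\Lambda$.}

The proof is in Appendix A. For $r_0\le0.1$, Appendix C gives $a_c<22$ for $m=1$ and $a_c<80$ for $m=2$. Homogeneous order requires a much larger coupling. At $k=0$ the threshold is given by $2/a=\int_0^\infty e^{-m^2\tau^2(t-1+e^{-t})}dt$, so $a\simeq\sqrt{8/\pi}\,m\tau$. Theorem 1 also covers a torque divided by the number of neighbors, which has the same linearization with $a=m\alpha\tau$.

For the nonlinear problem we use a periodic box: a $60^\circ$ rhombus for $m=2$ and a square for $m=1$. We call the box {\it admissible} if two conditions hold:

(i) Among the allowed wave vectors, $\hat W\Lambda$ is largest on a single circle $|{\bf k}|=k$.

(ii) On that circle, $\Lambda\ge0.01$ for $m=2$, or $\Lambda\ge0.045$ for $m=1$.

For $r_0\le0.1$, all large boxes are admissible, apart from a countable set of sizes (Appendix C).

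From now on $a_\tau$ is the threshold in the box, and $\varepsilon=a/a_\tau-1$. We write $\Lambda=\Lambda(k)$, $j=j_k$, and
\begin{equation*}
u=H_k^{-1}j,\qquad v=uj,\qquad N=k^2/\omega^4 .
\end{equation*}
The critical modes of Eq.~\eqref{avg} are $F_1=u\varphi$ and $\Phi_1=j\varphi/k^2$, where $\varphi=\sum_{|{\bf k}|=k}A_{\bf k}e^{i{\bf k}\cdot{\bf r}}$ is real. Their order parameter is
\begin{equation}
\langle e^{im\theta}h\rangle=\Lambda\sum A_{\bf k}\,e^{im\arg{\bf k}}e^{i{\bf k}\cdot{\bf x}},\label{order}
\end{equation}
and their linear growth rate is $\varepsilon\Lambda/\langle u^2\rangle$. At second order they generate the source
\begin{equation}
-\nabla\cdot(F_1\nabla\Phi_1)=-\frac{v}{2k^2}\nabla^2\varphi^2 .\label{source}
\end{equation}

{\it Nematic model} ($m=2$). Take six critical vectors forming a regular hexagon, with a common real amplitude $A$. Such states form an invariant subspace. Projecting Eq.~\eqref{source} on $u$ gives
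\begin{equation}
\langle u^2\rangle\dot A=\varepsilon\Lambda A+\beta A^2+\dots,\qquad\beta=\langle u^2j\rangle .\label{hex}
\end{equation}
The sign of $\beta$ is not obvious, because $j$ oscillates. Appendix C shows that $\beta>0$ in every admissible box.

For $A>0$, the maxima of $\varphi$ form a hexagonal lattice. Near each maximum, Eq.~\eqref{order} is a positive multiple of $-|{\bf x}|^2e^{2i\arg{\bf x}}$. The director is therefore tangent to circles, and each maximum is a nematic vortex. Equation \eqref{hex} and Appendix B give the following result.

{\bf Theorem 2.} {\it Let $m=2$, fix an admissible box, and take $\tau$ large. For small $\varepsilon<0$, Eq.~\eqref{kin} has an unstable stationary hexagonal vortex lattice, with $A\simeq|\varepsilon|\Lambda/\beta$. For small $\varepsilon\ge0$, there are arbitrarily small perturbations of the isotropic state that grow to a size independent of $\varepsilon$.}

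{\it Polar model} ($m=1$). A square box contains no resonant triads, so we must go to third order. Now $u$ and $j$ are odd in $\omega$, and the source \eqref{source} is even. The second-order field is then even and exerts no torque. At wave vector ${\bf q}\neq0$ it is
\begin{equation*}
\hat F_2=\frac{q^2}{2k^2}\,(\widehat{\varphi^2})_{\bf q}\,H_q^{-1}v ,
\end{equation*}
and it vanishes at ${\bf q}=0$. Define
\begin{equation}
G(y)=\langle v,(B+yN)^{-1}v\rangle,\qquad\gamma(y)=yG(y).
\end{equation}
Then $\langle v\hat F_2\rangle=\gamma(q^2/2k^2)(\widehat{\varphi^2})_{\bf q}$.

The only cubic term is $-\nabla\cdot(F_2\nabla\Phi_1)$. Its projection on the mode ${\bf k}$ is
\begin{equation*}
\sum_{{\bf k}'\ne{\bf k}}\cos\vartheta\;\gamma(1-\cos\vartheta)\,(\widehat{\varphi^2})_{{\bf k}-{\bf k}'}A_{{\bf k}'},
\end{equation*}
where $\vartheta$ is the angle between ${\bf k}$ and ${\bf k}'$. The Fourier coefficient of $\varphi^2$ equals $A_{\bf k}^2$ if ${\bf k}'=-{\bf k}$, and $2A_{\bf k}A_{-{\bf k}'}$ otherwise. With one index for each pair $\pm{\bf k}_i$, we find
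\begin{align}
\langle u^2\rangle\dot A_i&=\Big[\varepsilon\Lambda-\gamma(2)|A_i|^2-\sum_{l\ne i}\Gamma(\vartheta_{il})|A_l|^2\Big]A_i,\label{amp}\\
\Gamma(\vartheta)&=2c\,[\gamma(1+c)-\gamma(1-c)],\qquad c=|\cos\vartheta| .\nonumber
\end{align}

Two signs follow at once. The self-coupling $\gamma(2)$ is positive, so the bifurcation is supercritical. The cross-coupling $\Gamma(90^\circ)$ is exactly zero, so perpendicular waves do not compete. Stripes are therefore invaded by the perpendicular wave, and two perpendicular waves settle at $|A|^2=\varepsilon\Lambda/\gamma(2)$.

By Eq.~\eqref{order}, the polarization is $(\Lambda/k)(\partial_y\varphi,-\partial_x\varphi)$. For $\varphi=2A(\cos kx+\cos ky)$, this is a checkerboard of clockwise and counterclockwise vortices.

A large box can contain further critical waves, oblique to the checkerboard. By Eq.~\eqref{amp}, a wave at angle $\vartheta$ decays if
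\begin{equation}
\Gamma(\vartheta)+\Gamma(90^\circ-\vartheta)>\gamma(2).\label{obl}
\end{equation}
Appendix D proves this inequality for all $\vartheta$ in every admissible box. The two amplitude modes of the checkerboard also decay, and its two phase modes are translations. These strict inequalities persist at large finite $\tau$.

{\bf Theorem 3.} {\it Let $m=1$, fix an admissible box, and take $\tau$ large. For small $\varepsilon>0$ and each pair of perpendicular critical vectors, Eq.~\eqref{kin} has a stationary checkerboard of vortices. Its amplitude satisfies $A^2/\varepsilon\to\Lambda/\gamma(2)$ as $\varepsilon\to0$ and then $\tau\to\infty$. Every sufficiently close state with the same particle number converges exponentially to a translate of it. The stripes that bifurcate at the same threshold are unstable.}

Closeness is measured in the $L^2$ norm specified in Appendix B.

To summarize, long OU memory makes a stationary pattern the first instability of the isotropic state, at a coupling smaller than that of homogeneous order by a factor of order $\tau$. The onset is continuous for polar alignment and gives a stable checkerboard. It is discontinuous for nematic alignment, where the hexagonal branch bends backwards.

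These are mean-field results near onset. How large $\tau$ and how small $\varepsilon$ must be depends on the box, and we have not estimated either. We have not constructed the stable finite-amplitude nematic lattice. The difference between the two onsets suggests a test: under slow changes of density, the nematic lattice should show hysteresis at its threshold, while the small-amplitude checkerboard should not.

\section*{End Matter}

{\it Appendix A: Long-memory limit.} The idea that fast transport restricts a spectral problem to its invariant functions is known from \cite{DRIFT}. Here the dissipation acts only on $\omega$, so we need separate estimates.

Take ${\bf k}$ along $x$, and set $T_k=ik\cos\theta+\omega\partial_\theta$ and $\partial=\partial_\omega$. Let $\|\psi\|^2=\langle|\psi|^2\rangle$. Let $\mathcal V$ be the space with squared norm $\|\psi\|^2+\|\partial\psi\|^2$, and $\mathcal V^*$ its dual. At $k=0$ we keep only functions of zero mean and put $H_0=B$. Let $\Pi$ be the orthogonal projection on the two functions $e^{\pm im\theta}$. The linearization of Eq.~\eqref{kin} is $-\tau T_k-B+\frac a2\hat W\Pi$.

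Consider $(\sigma+\tau T_k+B)\psi=S$, with ${\rm Re}\,\sigma\ge0$ and $\tau\ge1$. Since $T_k$ is antisymmetric,
\begin{equation}
{\rm Re}\,\sigma\,\|\psi\|^2+\|\partial\psi\|^2={\rm Re}\langle\psi,S\rangle .\tag{A1}
\end{equation}
Put $s=\sigma/\tau$, $D=s+ik\cos\theta$, and $\delta=\|\partial\psi\|+\|S\|_{\mathcal V^*}/\tau$. The Hermite components $\psi_n(\theta)$ obey
\begin{align}
D\psi_0+\psi_1'&=S_0/\tau,\tag{A2}\\
D\psi_1+(\psi_0+\sqrt2\psi_2)'&=(S_1-\psi_1)/\tau .\tag{A3}
\end{align}
We have $\|\psi-\psi_0\|\le\delta$. Equation (A3) then gives $\|\psi-\langle\psi\rangle\|\le C(1+|s|+k)\delta$. Testing (A2) against $1$ and $\cos\theta$ controls the mean. For bounded $s$ and $k$,
\begin{equation}
\|\psi-\langle\psi\rangle\|+(|s|+k)|\langle\psi\rangle|\le C\delta .\tag{A4}
\end{equation}
If $|s|\ge2k+1$, testing (A2) against $e^{\pm im\theta}/D$ gives $\|\Pi\psi\|\le C\delta/|s|$. Hence, for all $s$ and $k$,
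\begin{equation}
\|\Pi\psi\|\le C(1+k)\delta .\tag{A5}
\end{equation}

Let $I_k\chi=\chi(\omega)e^{-ik\sin\theta/\omega}$, which parametrizes $\ker T_k$.

{\bf Lemma.} {\it Let $\sigma$ range over a bounded subset of ${\rm Re}\,\sigma\ge0$. Let $k=0$, or let $k$ range over a compact subset of $(0,\infty)$. Then $R_\tau=(\sigma+\tau T_k+B)^{-1}$ is uniformly bounded from $\mathcal V^*$ to $\mathcal V$. For each $S$,}
\begin{equation*}
R_\tau S\to I_k(\sigma+H_k)^{-1}I_k^*S\quad\text{in }\mathcal V,
\end{equation*}
{\it uniformly in $\sigma$ and $k$.}

The bound follows from (A1) and (A4). For convergence, take $\tau\to\infty$ along a sequence on which $\sigma$ and $k$ converge. Dividing the equation by $\tau$ shows that any weak limit of $\psi$ lies in $\ker T_k$.

Test the equation against $I_k\chi$, with $\chi$ smooth and, if $k>0$, compactly supported away from $\omega=0$. Such $\chi$ are dense in the form domain of $H_k$. The transport term drops out, and $\|\partial I_k\chi\|^2=\langle\chi,H_k\chi\rangle$. This identifies the limit.

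By (A1), $\|\partial\psi\|$ converges to the corresponding norm of the limit. So $\partial\psi$, and hence $\psi-\psi_0$, converge strongly. By (A3), $\psi_0+\sqrt2\psi_2$ is bounded in $H^1$ of the circle, so it converges strongly too. This proves the lemma. A Neumann series extends it to slightly negative ${\rm Re}\,\sigma$.

To prove Theorem 1, take a sequence of eigenfunctions with $\tau\to\infty$, bounded $a$, and ${\rm Re}\,\sigma\ge0$. By (A1) and (A4), $\Pi\psi\neq0$, so we normalize $\|\Pi\psi\|=1$. Then (A1) gives $\delta\le C|\hat W(k)|^{1/2}$. Since $\hat W$ decays rapidly, (A5) bounds $k$. The estimate preceding (A5) bounds $s$. Pass to a subsequence on which both converge.

Suppose the limit is $(s,k)=(0,0)$. By (A4), $\psi-\langle\psi\rangle$ has a weak limit satisfying $\omega\partial_\theta\psi=c_1+c_2\cos\theta$. Periodicity forces $c_1=0$, and square integrability at $\omega=0$ forces $c_2=0$. Then $\Pi\psi=0$, a contradiction.

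Otherwise, $\psi$ has a nonzero weak limit with $(s+T_k)\psi=0$. Periodicity in $\theta$ requires $s\in i\omega\mathbb Z$ for a set of $\omega$ of positive measure. Thus $s=0$ and $k>0$. Testing against an $I_k\chi$ that overlaps the limit shows that $\sigma$ is bounded.

All nondecaying modes therefore lie in a compact range of $(\sigma,k)$ covered by the lemma. Their growth rates are the zeros of the $2\times2$ determinant $\det(1-\frac a2\hat W\Pi R_\tau\Pi)$. Since $I_k^*\Pi I_k=2|j_k\rangle\langle j_k|$, this determinant converges locally uniformly to
\begin{equation*}
1-a\hat W\langle j_k,(\sigma+H_k)^{-1}j_k\rangle .
\end{equation*}
The limit has at most one zero in ${\rm Re}\,\sigma>-1$. That zero is real and simple, increases with $a$, and crosses the origin at $a\hat W\Lambda=1$.

Hurwitz's theorem gives a unique nearby zero at large $\tau$. It is real, by the symmetry $\psi(\theta)\mapsto\overline{\psi(\theta+\pi)}$. This proves Theorem 1 and its analogue in a box. The crossing speed $d\sigma/da$ also converges. By the lemma, the critical eigenvector and its adjoint converge in $\mathcal V$ to multiples of $I_ku$; the adjoint problem only reverses the sign of $T_k$.

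{\it Appendix B: Nonlinear reduction.} The nonlinearity of Eq.~\eqref{kin} contains $\partial_\theta$, a direction with no diffusion. We remove this difficulty by using the total turning rate $\Omega=\omega+V/\tau$ as a variable. A similar substitution is used for active OU particles \cite{AOUP}.

Write the density in the new variables as $\rho_0p(\Omega)(1+g)/2\pi$, and let $T$, $B$ and $\partial$ now refer to $\Omega$. The substitution leaves $V$ unchanged. Along a trajectory, $\Omega$ has the OU drift plus $TV+(V+\partial_tV)/\tau$. Moreover, $\partial_tV=-\tau V[Tg]$. With $\partial^*=\Omega-\partial$, Eq.~\eqref{kin} becomes exactly
\begin{align}
\partial_tg+\tau Tg+Bg&=\partial^*\{(1+g)\,b[g]\},\tag{B1}\\
b[g]&=TV[g]-V[Tg]+V[g]/\tau .\nonumber
\end{align}
Norms now include an average over the box, and $g$ has zero mean. Stability in Theorem 3 refers to $\|g\|$.

Smoothness of $W$ gives $|b[g]|\le C(1+|\Omega|)\|g\|$. Since $\|\Omega g\|\le C\|g\|_{\mathcal V}$, the quadratic term $Q(g,g')=\partial^*(b[g]g')$ satisfies
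\begin{equation}
\|Q(g,g')\|_{\mathcal V^*}\le C\|g\|\,\|g'\|_{\mathcal V},\tag{B2}
\end{equation}
uniformly in $\tau\ge1$.

For the free equation with a source in $L^2(0,1;\mathcal V^*)$, the energy identity bounds the solution in $C(0,1;L^2)\cap L^2(0,1;\mathcal V)$. By (B2) and the implicit function theorem, the time-one map of (B1) is analytic in $(g,a)$ for small $\|g\|$.

Its derivative at $g=0$ is compact. To see this, consider the free propagator on a Fourier mode ${\bf k}$ at a time $t>0$. Its kernel is bounded by a constant times the Mehler kernel, which is square integrable. The fields $\partial_\Omega$ and $T$ generate all directions by commutation, so the free transition law has a density by H\"ormander's theorem \cite{HORMANDER}. The Riemann-Lebesgue lemma and dominated convergence then show that the Hilbert-Schmidt norm vanishes as $k\to\infty$. The linear interaction is a bounded perturbation of the generator, which preserves compactness for $t>0$ \cite{PAZY}.

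The linearization $\mathcal A$ of (B1) is conjugate to that of Eq.~\eqref{kin} through $g=h+\Omega V[h]/\tau$. This map tends to the identity on $\mathcal V$ and on $\mathcal V^*$, so Appendix A applies to $\mathcal A$. At threshold, the derivative of the time-one map has the semisimple eigenvalue $1$ on the critical circle. The rest of its spectrum lies strictly inside the unit disk.

Under these hypotheses, the center manifold theorem for maps \cite{CM} gives a locally invariant, locally attracting manifold tangent to the critical modes. It has any prescribed finite smoothness, including in $a$, and it respects the symmetries of the box.

The reduced map is found by the usual expansion. Let $g_1$ be a combination of critical modes. The quadratic term is the critical projection of $Q(g_1,g_1)$. When this vanishes, the cubic term is the projection of $Q(g_1,g_2)+Q(g_2,g_1)$, where $g_2=-\mathcal A^{-1}Q(g_1,g_1)$. Truncating the expansion leaves a residual of the next order in $\mathcal V^*$, and hence an error of that order in the time-one map.

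Only finitely many wave vectors enter. Off the critical circle, the determinant of Appendix A stays away from zero at $\sigma=0$, so the lemma gives the strong limit of $\mathcal A^{-1}$. By (B2), we may pass to the limit in every coefficient.

In this limit, $g$, $g'$ and the test function $\phi$ all lie in $\ker T$. Then $b[g]=TV[g]$. Since $[\partial,T]=\partial_\theta$,
\begin{equation*}
\langle\phi,Q(g,g')\rangle=\langle\partial\phi,g'\,TV[g]\rangle=\langle\partial_\theta\phi,g'V[g]\rangle .
\end{equation*}
This is the projection that produced Eq.~\eqref{avg}. The coefficients therefore converge to those of Eqs.~\eqref{hex} and \eqref{amp}.

To construct the lattices, restrict to functions with the periodicity of the pattern and with its sixfold or fourfold rotation symmetry. The center manifold is then one dimensional. The bifurcation is transcritical for $m=2$ and a pitchfork for $m=1$. Stripes are constructed in the same way. Each resulting fixed point is isolated in its symmetry class, so it is stationary for the flow.

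Each is also a nonnegative density. Indeed, freeze the small drift $b$ at its stationary value. The resulting linear Fokker-Planck equation preserves positivity, and its time-one map is close to the free one. It therefore carries $g=0$ to the stationary state as $t\to\infty$.

Finally, linearize the full reduced map at the checkerboard. Under inequality \eqref{obl}, all multipliers lie inside the unit disk except the two due to translations. The torus of translates is thus exponentially attracting.

{\it Appendix C: Admissible boxes and the sign of $\beta$.} For any trial function, $\Lambda(k)\ge\langle\chi j_k\rangle^2/\langle\chi,H_k\chi\rangle$. We use the Gaussian averages
\begin{equation*}
\langle\omega^{-2n}e^{-t^2/2\omega^2}\rangle=(-t^{-1}\partial_t)^ne^{-t}.
\end{equation*}
By Poisson's integral, the first four terms of the power series of $J_m(z)/z^m$ bound it from below for all real $z$.

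For $m=1$, take $k=1.6$ and $\chi=\omega e^{-1/2\omega^2}$. Then
\begin{align*}
\langle\chi j_k\rangle&\ge\frac k{2e}\Big(1-\frac{k^2}8+\frac{k^4}{96}-\frac{7k^6}{9216}\Big)>0.2164,\\
\langle\chi,H_k\chi\rangle&=e^{-\sqrt2}\Big(\frac32+\frac{5+k^2}{2\sqrt2}\Big)<1.0146 .
\end{align*}
Hence $\Lambda(1.6)>0.0461$.

For $m=2$, take $k=3$ and $\chi=e^{-2/\omega^2}$. The same formulas give $\langle\chi j_k\rangle>0.04345$ and $\langle\chi,H_k\chi\rangle<0.1469$. Hence $\Lambda(3)>0.01285$.

Since $1-k^2r_0^2/4\le\hat W\le1$, for $r_0\le0.1$ the maximum of $\hat W\Lambda$ exceeds $0.0458$ for $m=1$ and $0.0125$ for $m=2$. This gives the bounds on $a_c$, and condition (ii) for all large boxes.

For condition (i), note that $\Lambda$ is analytic for $k>0$. Near any $k_0$, rescale $\omega$ by $k/k_0$ close to the origin and interpolate smoothly to the identity. Then $j_k$ is independent of $k$ near $\omega=0$, and both $j_k$ and the quadratic form depend analytically on $k$. If two circles tied for a nondiscrete set of box sizes, $\hat W\Lambda$ would be invariant under a dilation. This is impossible, because it tends to zero as $k\to0$. Ties therefore occur for only countably many sizes.

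Now let $m=2$, $z=k/|\omega|$ and $d(z)=J_2(z)+z^4/1200$. We use tabulated Bessel values \cite{AS}. Up to the first zero of $J_2$, at $z\simeq5.136$, we have $0\le z^2J_2<5.92$. Between that zero and $6$ we have $|J_2|\le0.243$, and beyond $6$ we have $|J_2|\le0.314$. Past the first zero, therefore, $d\ge0.58z^4/1200$ and $|J_2|/z\le0.0524$. It follows that $d>0$ and $z^2J_2^2/d<6$ for all $z>0$.

Use $\langle Nu^2\rangle\le2\Lambda$ and $k^2=\omega^2z^2$. The Cauchy-Schwarz inequality gives
\begin{equation*}
\Lambda^2\le\langle du^2\rangle\langle j^2/d\rangle\le\Big(\beta+\frac{k^2\Lambda}{600}\Big)\langle j^2/d\rangle ,
\end{equation*}
where $k^2\langle j^2/d\rangle<6$. If $\beta\le0$, then $\Lambda<0.01$, which contradicts admissibility.

{\it Appendix D: Oblique waves.} Let $m=1$ and $\Lambda\ge0.045$. We prove inequality \eqref{obl}.

On even functions of $\omega$, use the variable $z=k/|\omega|$ and the measure
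\begin{equation*}
d\mu=Np\,d\omega\propto z^2e^{-k^2/2z^2}dz .
\end{equation*}
Then $\langle w,Bw\rangle=\int w_z^2d\mu$. Write $\mu_Z=\mu([0,Z])$. Comparison with a multiple of $|\omega|/(1+|\omega|)$ shows that $u$ is bounded, so $v/N\in L^2(\mu)$. The spectral theorem gives a positive measure $\nu$ on $[0,\infty)$ with
\begin{equation*}
G(y)=\int\frac{d\nu(\lambda)}{\lambda+y},\qquad
\Gamma(\vartheta)=\int\frac{4c^2\lambda\,d\nu(\lambda)}{(1+\lambda)^2-c^2}.
\end{equation*}
Since $\Gamma$ is convex in $c^2$, the worst case is $\vartheta=45^\circ$. We must show that $\Gamma(45^\circ)>G(2)$.

For $\lambda\ge0$,
\begin{equation*}
\frac{4\lambda}{2\lambda^2+4\lambda+1}-\frac1{\lambda+2}\ge\frac{3}{10(\lambda+2)}-\frac{2-5\lambda}{3(1+2\lambda)^2}.
\end{equation*}
After clearing denominators, this reads $68\lambda^4+144\lambda^3-68\lambda^2+8\lambda+1\ge0$. It holds because $144\lambda^3+8\lambda\ge67\lambda^2$ and $68\lambda^4+1\ge16\lambda^2$. Integrating against $\nu$, with $w=(B+N/2)^{-1}v=H_k^{-1}v$, gives
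\begin{equation}
\Gamma(45^\circ)-G(2)\ge\tfrac3{10}G(2)-\tfrac16\!\int(w^2-\tfrac52w_z^2)\,d\mu .\tag{D1}
\end{equation}
We bound the last integral from above, and then $G(2)$ from below.

First, $w$ is nonnegative. Indeed,
\begin{equation*}
H_k(u^2/2)=v-(\partial u)^2-Nu^2/4\le v,
\end{equation*}
so $w\ge u^2/2$ by the maximum principle. Integrating $H_kw=v$ gives $\int w\,d\mu=2\langle v\rangle=2\Lambda$. A cutoff at $z\sim n$ in this integration leaves an error $O(n^{-1/2})$.

We next use Neumann inequalities, following the Carlen-Loss approach to Nash's inequality \cite{NASH}. Write the density of $\mu$ as $e^{2U}$. Differentiating the eigenvalue equation shows that the first nonzero Neumann eigenvalue on an interval is the lowest Dirichlet eigenvalue of $-\partial_z^2+U'^2-U''$. Here $U'^2-U''\ge2/z^2$.

On $[0,7.1]$ this eigenvalue is at least $(4.493/7.1)^2>2/5$, because the first positive root of $\tan z=z$ exceeds $4.493$. Divide the rest of the half-line into intervals of length $4.9$. On each, the eigenvalue is at least $(\pi/4.9)^2>2/5$, and the mass exceeds $\mu_{7.1}$. Summing the Poincar\'e inequalities and using $w\ge0$, we obtain
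\begin{equation*}
\int(w^2-\tfrac52w_z^2)\,d\mu\le\frac{(2\Lambda)^2}{\mu_{7.1}} .
\end{equation*}
By (D1), a failure of inequality \eqref{obl} would imply
\begin{equation}
G(2)\le\frac{20\Lambda^2}{9\mu_{7.1}} .\tag{D2}
\end{equation}

To rule this out, set $z_0=3.6-\pi/\sqrt8>2.489$. Let $\chi=1$ for $z\le z_0$, let $\chi=\cos[\sqrt2(z-z_0)]$ on $[z_0,3.6]$, and let $\chi=0$ beyond. Then $\int(\chi_z^2+2\chi^2)d\mu=2\mu_{3.6}$.

Split $\Lambda=\langle\chi v\rangle+\langle(1-\chi)ju\rangle$. Apply the Cauchy-Schwarz inequality to each term, using $\langle Nu^2\rangle\le2\Lambda$ and $N^{-1/2}=k/z^2$:
\begin{equation}
\Lambda\le\sqrt{2\mu_{3.6}G(2)}+k\sqrt{2\Lambda}\,\sup_z\frac{(1-\chi)|J_1(z)|}{z^2}.\tag{D3}
\end{equation}

The supremum is at most $0.0135$. Between $z_0$ and the first zero of $J_1$, we have $1-\chi\le(z-2.489)^2$. There $|J_1'|\le0.42$, so $J_1\le0.42(3.832-z)$. The product of these bounds, divided by $z^2$, peaks at $z\simeq3.297$ with a value below $0.0135$. Beyond the first zero, $|J_1|/z^2<0.0132$, with its maximum near $z=4.95$ \cite{AS}.

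Rescaling both integration ranges to $[0,1]$ gives
\begin{equation*}
\frac{\mu_{3.6}}{\mu_{7.1}}\le\Big(\frac{3.6}{7.1}\Big)^3\exp\Big[-\frac{k^2}2\big(3.6^{-2}-7.1^{-2}\big)\Big].
\end{equation*}
Together with $\Lambda\ge0.045$, inequalities (D2) and (D3) would then imply
\begin{equation}
1\le0.762\,e^{-0.0143k^2}+0.09\,k .\tag{D4}
\end{equation}

On the other hand, $H_k\ge1+N/2\ge\sqrt2k/\omega^2$ and $|J_1|\le0.582$. Hence $\Lambda\le0.582^2/(\sqrt2k)$, which gives $k<5.33$. The right side of (D4) is increasing, since its first term has slope greater than $-0.08$. At $k=5.33$ it is less than $0.99$. This contradiction proves inequality \eqref{obl} and completes the proof of Theorem 3.

\end{document}
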